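# LIMIT LAWS FOR IDENTIFIABILITY IN ALL POISSON RANDOM HYPERGRAPHS

Claude

*Autonomous unpublished manuscript*

Darling and Norris found the limiting proportions of identifiable vertices and hyperedges in a Poisson($\beta$) random hypergraph on $N$ vertices, except when the radius of convergence $R$ of the power series $\beta$ is one of the points at which collapse may stop. This paper settles the remaining case. Their formula is in general false there. The probability of passing $R$, which the formula puts at $\frac12$ when there is no earlier obstacle, can converge to any number in $[0,\frac12]$ or fail to converge. We give necessary and sufficient conditions on the coefficients of $\beta$ for a limit law to exist, and compute the law whenever it does. The method also removes the restriction to fixed $\beta$. For every $N$ and $\beta$, the distribution function at $n$ of the number of identifiable vertices is within $C\log m/\sqrt m$ of that of a Brownian passage time, where $m=\min\{N\beta_1,N-n\}\ge2$ and $C$ is an absolute constant. This rate is optimal up to the logarithm.

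## 1. Introduction.

1.1. *Motivation.* A hypergraph is collapsed by repeatedly deleting a vertex which carries a hyperedge of size one. Each deletion shrinks other hyperedges, and so may allow further deletions. In a large random hypergraph the supply of removable vertices follows a deterministic curve, and where this curve touches zero, survival is decided by a Gaussian fluctuation.

Suppose that the curve touches zero and is infinite immediately afterward. One might expect that a process which reaches this point will certainly go on. However, the explosion is caused by very large hyperedges, and on a finite vertex set these come into play with a small delay. We shall calculate how far the supply falls during the delay. The answer can be smaller than, comparable to or larger than the Gaussian fluctuation.

1.2. *Hypergraphs and identifiability.* We use the terminology of [2]. A *hypergraph* $\Lambda$ on a set $V$ of $N$ vertices assigns to each $A\subseteq V$ a number $\Lambda(A)\in\mathbb Z^+$ of hyperedges. A hyperedge of size one is a *patch*. In one step of *collapse*, a vertex carrying a patch is deleted from $V$ and from every hyperedge. The set $V^*$ of vertices deleted before the patches run out is the same for every order of deletion ([2], Section 1.4). Its elements are the *identifiable vertices*. The number of *identifiable hyperedges* is $|\Lambda^*|=\sum_{A\subseteq V^*}\Lambda(A)$.

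Let $\beta=(\beta_j:j\ge0)$ be nonnegative. Throughout, $\Lambda$ is a *Poisson($\beta$) hypergraph*: the $\Lambda(A)$ are independent Poisson variables with means $N\beta_{|A|}/\binom N{|A|}$. If $\beta_1=0$, then $V^*$ is empty, so we assume $\beta_1>0$.

1.3. *Generating function.* Let $R$ be the radius of convergence of $\beta(t)=\sum_j\beta_jt^j$. Divergent series of nonnegative terms have the value $\infty$. Put

$$f(t)=\beta'(t)+\log(1-t),\qquad z^*=\inf\{t\in[0,1):f(t)<0\}\wedge1,$$

$$\zeta=\{t\in[0,z^*):f(t)=0\},\qquad \mu(t)=\beta(t)-(1-t)\log(1-t).$$

Let $W$ be a standard Brownian motion, and write $\tilde W(t)=W(t/(1-t))$. Darling and Norris ([2], Theorem 2.2) proved that, if $R\notin\zeta$, then in distribution

$$|V^*|/N\to Z,\qquad|\Lambda^*|/N\to\mu(Z),\qquad\text{where } Z=\min\{z\in\zeta:\tilde W(z)<0\}\wedge z^*.\tag{1}$$

They left the case $R\in\zeta$ open.

1.4. *Related work.* Darling, Levin and Norris [1] extended (1) to hypergraphs growing in time, and Goldschmidt [4] analyzed critical hypergraphs without patches. Both papers assume $\beta'(1)<\infty$, which excludes $R\in\zeta$. Essential hyperedges are counted in [5].

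Collapse is also the peeling decoder for LT codes, and (1) is applied in that setting in [6, 10, 12]. For finite $N$, Maneva and Shokrollahi [10] gave an exact recursion, and Maatouk and Shokrollahi [9] estimated the variance of the number of patches. Dembo and Montanari [3] used strong approximation to obtain finite-size corrections in the dual problem of cores in uniform hypergraphs. We know of no earlier result for $R\in\zeta$, nor of a distributional approximation which is uniform in $\beta$.

1.5. *Purpose of this paper.* We approximate $|V^*|$ and $|\Lambda^*|$ uniformly in $N$ and $\beta$, and then determine their limits when $R\in\zeta$. Together with (1), this decides for every $\beta$ whether there is a limit law and what it is. Section 3 gives an exact representation, from which the uniform approximation is derived in Section 4. Sections 5 and 6 treat the case $R\in\zeta$.

## 2. Results.

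We begin with the result which holds for all parameters. Write $(n)_i=n(n-1)\cdots(n-i+1)$ and $x^\pm=\max\{\pm x,0\}$.

2.1. *Hypergraph collapse—arbitrary parameters.* For $0\le n<N$, set

$$h_N(n)=\sum_{i=0}^n(i+1)\beta_{i+1}\frac{(n)_i}{(N-1)_i},\qquad f_N(n)=h_N(n)+\log(1-n/N).$$

Define

$$\tau_N=\min\{n<N:\sqrt Nf_N(n)+\tilde W(n/N)<0\}\wedge N,\qquad\mu_N(n)=N\beta_0+\sum_{j<n}(1+f_N(j)).$$

THEOREM 2.1. *There is an absolute constant $C$ such that, for all $N$, all $\beta$ and all $n$ with $m=\min\{N\beta_1,N-n\}\ge2$,*

$$|\mathbb P(|V^*|\le n)-\mathbb P(\tau_N\le n)|\le\frac{C\log m}{\sqrt m}.\tag{2}$$

*Moreover, for all $N$ and $\beta$,*

$$\mathbb E\left[\frac{\big||\Lambda^*|-\mu_N(|V^*|)\big|}{\sqrt{N+\mu_N(|V^*|)}}\right]\le C.\tag{3}$$

In particular, $\beta$ may depend on $N$ in any way. Provided that the expected number of patches $N\beta_1$ tends to infinity, $|V^*|/N$ and $\tau_N/N$ have the same limits in distribution. Remark 4.1 shows that the bound in (2) cannot be replaced by $o(m^{-1/2})$. We have not determined whether the logarithm is needed.

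2.2. *Hypergraph collapse—the case $R\in\zeta$.* For the rest of this section, $\beta$ is fixed and $R\in\zeta$. Then $0<R<1$ and $z^*=1$. Put $\rho=(1+R)/2$, and define the *deficit*

$$d_N=\sqrt N\max_{0\le n\le\rho N}f_N(n)^-.$$

For $d\in[0,\infty]$, let

$$Z_d=\min\{z\in\zeta:\tilde W(z)<d(z)\}\wedge1,\qquad\text{where } d(R)=d\ \text{ and }\ d(z)=0\text{ for }z<R.$$

Thus $Z_0$ is the variable in (1), whereas $Z_\infty\le R$.

THEOREM 2.2. *Assume that $R\in\zeta$. Along any subsequence, $|V^*|/N$ converges in distribution if and only if $d_N$ converges in $[0,\infty]$. If $d_N\to d$, then*

$$(|V^*|/N,\ |\Lambda^*|/N)\to(Z_d,\ \mu(Z_d))$$

*in distribution on $[0,1]\times[0,\infty]$, where $\mu(1)=\infty$.*

2.3. *Value of the deficit.* Derivatives at $R$ are understood as limits from the left, and may equal $+\infty$. Let $k\ge1$ be the least integer with $f^{(k)}(R)\ne0$, which exists by Lemma 5.1. Let $K$ be the largest odd integer not exceeding $k$. Put

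$$b_i=(i+1)\beta_{i+1}R^i,\qquad\kappa=\frac{1-R}{2R},\qquad c=-\frac{R^Kf^{(K)}(R)}{K!},\qquad G(x)=\sum_{i>x}\binom iKb_i.$$

By the same lemma, $G$ is finite, $c>0$ if $k$ is odd, and $c=0$ if $k$ is even. Also $G>0$, since $\beta$ is not a polynomial. Set

$$\delta_N=\big\{\sqrt N\,(c+G(\sqrt N))\big\}^{-1/K}.$$

For $\lambda>1$ and large $x$, with $\log(1/0)=\infty$, define

$$D_\lambda(x)=\begin{cases}2G(x)\sqrt{\kappa\log\dfrac1{G(x)-G(\lambda x)}},&k=2,\\[3mm]\Gamma\Big(\min\limits_{x<i\le\lambda x}i^{-\gamma}\log(1/b_i)\Big),&k=3,5,7,\dots,\end{cases}$$

where

$$\gamma=\frac{2k-2}{2k-1},\qquad\Gamma(a)=c\,(2k)^k\sqrt\kappa\,\Big(\frac a{2k-1}\Big)^{k-1/2}.$$

THEOREM 2.3. *Assume that $R\in\zeta$, and set $d_*=\liminf_Nd_N$.*

(a) *If $k=1$, then $d_*=\infty$. If $k\ge4$ is even, then $d_*=0$. In all other cases, $d_*=\liminf_{x\to\infty}D_\lambda(x)$ for every $\lambda>1$.*

(b) *If $0<d_*<\infty$, then $d_N\to d_*$ if and only if $D_\lambda(x)\to d_*$ as $x\to\infty$, for every $\lambda>1$.*

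(c) *We have $d_N\to0$, that is, (1) holds, if and only if, for every $s>0$,*

$$\sqrt N\sum_{i\le sN\delta_N}b_i\,(e^{si\delta_N}-1)^{K+1}\to\infty.\tag{4}$$

*This is the case if $k$ is even and $f^{(k)}(R)<\infty$. It is also the case if $k\ge2$ and $b_i\asymp i^{-\alpha}$ for some $\alpha$.*

Thus the only possible limit of $|V^*|/N$ is $Z_{d_*}$. Convergence is automatic when $d_*=\infty$, and is otherwise decided by (b) or (c).

In the following examples $\zeta=\{R\}$. Then $Z_d\in\{R,1\}$ and

$$\mathbb P(Z_d=1)=1-\Phi\big(d\sqrt{(1-R)/R}\,\big),$$

where $\Phi$ is the standard normal distribution function. The series in Examples 2.2 and 2.3 are constructed in Section 6.5.

EXAMPLE 2.1. Let $\beta'(t)=\log2+\frac14(1-2t)^{3/2}-\frac38(1-2t)$. The coefficients are nonnegative, $R=\frac12$, $f(R)=0$ and $f'\le-\frac14$ on $[0,R]$. So $k=1$ and $|V^*|/N\to\frac12$ in probability. Formula (1) would give the values $\frac12$ and $1$ with equal probability.

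EXAMPLE 2.2. Let $k=3$ and $b_i=\exp(-ai^{4/5})$ for large $i$, where $a>0$. Then

$$d_N\to216\,c\sqrt\kappa\,(a/5)^{5/2}.$$

As $a$ varies with $R$ and $c$ fixed, the limiting probability of passing $R$ takes every value in $(0,\frac12)$. Suppose instead that, for large $i$, these coefficients are kept only when $i$ is a power of 2, the others being zero. Then $d_*$ is unchanged, but $D_{3/2}(x)=\infty$ for arbitrarily large $x$. Hence $|V^*|/N$ has no limit in distribution.

EXAMPLE 2.3. Let $k=2$ and, for large $i$,

$$b_i=\frac a{2i^2\log i\,(\log\log i)^{3/2}}.$$

Then $G(x)\sim a/\sqrt{\log\log x}$ and $d_N\to2a\sqrt\kappa$. So (1) can fail even though $f'(R)=0$ and $f$ is strictly convex to the left of $R$, near $R$.

## 3. An exact representation.

We express the outcome of collapse through a sum of independent variables. The device of giving each vertex an exponential threshold is due to Sellke [14]; see also [7, 13]. The underlying chain with binomial increments appears for hypergraphs in [4], Lemma 6.1, and in [10].

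3.1. *Thresholds.* Let $\xi_0,\dots,\xi_{N-1}$ be independent exponential variables of mean 1. Put

$$E_n=\sum_{j=0}^n\frac{\xi_j}{N-j},\qquad T=\min\{n<N:E_n>h_N(n)\}\wedge N.$$

PROPOSITION 3.1. *The pair $(|V^*|,|\Lambda^*|)$ has the law of $(T,T+P)$, where, given $(\xi_j)$, the variable $P$ is Poisson with mean*

$$\pi=N\beta_0+\sum_{n<T}(h_N(n)-E_n).$$

PROOF. Order $V$, and always delete the first vertex which carries a patch. Let $v_1,v_2,\dots$ be the deleted vertices and $S_n=\{v_1,\dots,v_n\}$. After $n$ steps, a vertex $v\notin S_n$ carries

$$Y_n(v)=\sum_{A\subseteq S_n}\Lambda(A\cup\{v\})$$

patches. For a deterministic set of size $n$ in place of $S_n$, this sum has mean $\sum_i\binom niN\beta_{i+1}/\binom N{i+1}=h_N(n)$.

Fix a possible sequence $v_1,\dots,v_{n+1}$. The event that collapse begins with this sequence, and the values of $Y_0,\dots,Y_n$ on that event, depend only on the $\Lambda(A)$ with $|A\setminus S_n|\le1$. For $v\notin S_{n+1}$, the increment $Y_{n+1}(v)-Y_n(v)$ is the sum of the $\Lambda(A)$ with $A\setminus S_n=\{v_{n+1},v\}$. Given the past, these increments are therefore independent and Poisson with mean $h_N(n+1)-h_N(n)$. Hence the law of the process is unchanged if we take $Y_n(v)=\Pi_v(h_N(n))$, where the $\Pi_v$ are independent Poisson processes of rate 1.

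Let $e_v$ be the first point of $\Pi_v$. By Rényi's representation [11], we may take the order statistics of $(e_v)$ to be $E_0<\dots<E_{N-1}$. The order of deletion is a function of $(e_v)$. Collapse stops at the first $n$ for which only $n$ of the $e_v$ are at most $h_N(n)$, that is, at $T$. The deleted vertices are then those with thresholds $E_0,\dots,E_{T-1}$.

Classifying the nonempty identifiable hyperedges by their last deleted vertex gives

$$|\Lambda^*|=\Lambda(\varnothing)+\sum_{n<T}Y_n(v_{n+1}).$$

Given $(e_v)$, the variables $Y_n(v_{n+1})-1$ are independent and Poisson with means $h_N(n)-e_{v_{n+1}}$. Adding them to the independent variable $\Lambda(\varnothing)$ gives $P$. □

3.2. *Proof of (3).* Write $\bar E_n=-\log(1-n/N)$. We have $|\mathbb EE_n-\bar E_n|\le1/(N-n)$ and $\operatorname{var}E_n\le2/(N-n)$. Therefore

$$\mathbb E|T+\pi-\mu_N(T)|\le\sum_{n<N}\mathbb E|E_n-\bar E_n|\le C\sqrt N.$$

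Since $\bar E_j$ increases and $-\int_0^1\log(1-t)\,dt=1$, we have $\sum_{j<n}\bar E_j\le n$. It follows that $\pi\le\mu_N(T)$. So the conditional mean of $|P-\pi|$ given $(\xi_j)$ is at most $\sqrt{\mu_N(T)}$, and (3) follows. □

## 4. Brownian approximation.

In this section all constants are absolute. We couple $(E_j)$ to a Gaussian walk, and then absorb the coupling error by a shift of the Gaussian measure. No property of the boundary is used except $h_N\ge\beta_1$, and this is why the result is uniform.

4.1. *Coupling.* We use the following theorem of Komlós, Major and Tusnády [8]. Let $X_1,X_2,\dots$ be independent and identically distributed, with mean 0, variance 1 and a moment generating function which is finite near 0. They can be coupled with independent standard normal variables $\eta_i$ so that, for all $r\ge1$ and $x>0$,

$$\mathbb P\Big(\max_{j\le r}\Big|\sum_{i\le j}(X_i-\eta_i)\Big|>A\log r+x\Big)\le Ae^{-x/A},\tag{5}$$

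where $A$ depends only on the law of $X_1$.

Set $\omega_j=\{(N-j)(N-j+1)\}^{-1/2}$ and $B_n=\sum_{j=1}^n\omega_j\eta_j$. Then $(B_n)_{n<N}$ has the law of $(N^{-1/2}\tilde W(n/N))_{n<N}$. For $m\ge2$, write $L_j=\log(m+\min\{j,N-j\})$.

LEMMA 4.1. *There is a coupling under which, with probability at least $1-C/m$,*

$$|\bar E_n-E_n-B_n|\le\varepsilon_n:=\frac{C_1L_n}{N-n}\qquad\text{for all }n<N.$$

PROOF. Let $N'=\lfloor N/2\rfloor$ and $\Delta_j=1-\xi_j-\eta_j$. Apply (5) to the variables $1-\xi_j$ for $j=1,\dots,N'$, and independently for $j=N-1,N-2,\dots,N'+1$. Take $x=3A\log(m+r)$ and sum over $r$. Outside an event of probability $C/m$, we obtain

$$\Big|\sum_{i=1}^j\Delta_i\Big|\le CL_j\quad(j\le N'),\qquad\Big|\sum_{i=j+1}^{N-1}\Delta_i\Big|\le CL_j\quad(j\ge N').$$

By another union bound, we may also assume that $\xi_j\le3L_j$ for all $j$.

Both $\omega_j$ and $\bar E_j-\bar E_{j-1}$ lie between $1/(N-j+1)$ and $1/(N-j)$. Hence

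$$\bar E_n-E_n-B_n=-\frac{\xi_0}N+\sum_{j=1}^n\omega_j\Delta_j+O\Big(\sum_{j=1}^n\frac{L_j}{(N-j)^2}\Big).$$

Sum by parts separately on $j\le N'$ and $j>N'$, using $0\le\omega_{j+1}-\omega_j\le3/(N-j)^2$. The right-hand side is bounded in modulus by a constant times

$$\frac{L_n}{N-n}+\frac{L_{N'}}{N-N'}1_{\{n>N'\}}+\sum_{j=1}^n\frac{L_j}{(N-j)^2}.$$

The second term is at most the first, since $\log(m+r)/r$ decreases in $r$. The third is at most a constant times the first, since $L_j\le L_n+\log\frac{N-j}{N-n}$ for $j\le n$. □

4.2. *Proof of (2).* We may assume that $m$ exceeds a large constant. Let $p=\lfloor m/8\rfloor$. For $j\le p$,

$$f_N(j)\ge\beta_1-\frac{2j}N\ge\frac{3m}{4N},\qquad\varepsilon_j\le\frac m{4N}.$$

Also $\operatorname{var}B_p\le m/(7N^2)$. By Kolmogorov's inequality, $\max_{j\le p}|B_j|\le m/(2N)$ with probability at least $1-1/m$.

Put $\tilde\varepsilon_j=j\varepsilon_p/p$ for $j\le p$ and $\tilde\varepsilon_j=\varepsilon_j$ for $j>p$. Consider the events

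$$A_\theta=\{f_N(j)+B_j+\theta\tilde\varepsilon_j\ge0\text{ for all }j\le n\},\qquad\theta\in\{-1,0,1\}.$$

Then $\mathbb P(A_0)=\mathbb P(\tau_N>n)$, while $T>n$ means that $f_N(j)+\bar E_j-E_j\ge0$ for all $j\le n$. Outside an event of probability $C/m$, all of these inequalities hold for $j\le p$, and Lemma 4.1 compares them for $j>p$. Thus

$$\mathbb P(A_{-1})-C/m\le\mathbb P(T>n)\le\mathbb P(A_1)+C/m.$$

Translating a standard Gaussian vector by $a$ changes its law by at most $|a|/2$ in total variation. Hence

$$|\mathbb P(A_{\pm1})-\mathbb P(A_0)|^2\le\sum_{j=1}^n\Big(\frac{\tilde\varepsilon_j-\tilde\varepsilon_{j-1}}{\omega_j}\Big)^2.$$

Each term with $j\le p$ is at most $C(\log m)^2/m^2$. Each later term is at most $C(L_j-L_{j-1})^2+CL_j^2/(N-j)^2$. Since $N-j\ge m$ for $j\le n$, the sum is at most

$$\frac{C(\log m)^2}m+C\sum_{r\ge0}\frac1{(m-1+r)^2}+C\sum_{r\ge m}\frac{(\log2r)^2}{r^2}\le\frac{C(\log m)^2}m.$$

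With Proposition 3.1, this completes the proof of Theorem 2.1. □

REMARK 4.1. Take $\beta(t)=mt/N$ and $n=m$, with $m$ an integer, and let $N\to\infty$. Then $|V^*|$ converges to a Poisson variable of mean $m$. By Ramanujan's classical estimate, this variable is at most $m$ with probability $\frac12+(\frac23+o(1))(2\pi m)^{-1/2}$ as $m\to\infty$. On the other hand,

$$\lim_N\mathbb P(\tau_N\le m)\le\mathbb P\Big(\inf_{t\le m}(W(t)-t)\le-m\Big)=\tfrac12+e^{2m}\Phi(-2\sqrt m)\le\tfrac12+\tfrac12(2\pi m)^{-1/2}.$$

So an error of order $m^{-1/2}$ does occur in (2).

## 5. Collapse at the radius of convergence.

From now on $\beta$ is fixed, $R\in\zeta$ and $N$ is large. Constants may depend on $\beta$ and on other fixed parameters. We write $M=N-1$ and $u=\sqrt N$.

5.1. *Order of the zero.*

LEMMA 5.1. *The order $k$ is finite and $(-1)^kf^{(k)}(R)>0$. Moreover, $\sum_ii^Kb_i<\infty$ and $\zeta$ is finite.*

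PROOF. By monotone convergence, for $j\ge1$,

$$\frac{R^jf^{(j)}(R)}{j!}=\sum_i\binom ijb_i-\frac1j\Big(\frac R{1-R}\Big)^j.\tag{6}$$

If all of these vanished, then, since $f(R)=0$, we would have $\sum_ib_i(1+y)^i=-\log(1-R-Ry)<\infty$ for small $y>0$. This contradicts the definition of $R$, so $k$ is finite.

By Taylor's theorem, $f(R-x)=(-x)^kf^{(k)}(t)/k!$ for some $t\in(R-x,R)$. As $f\ge0$ on $[0,R]$, this gives the sign of $f^{(k)}(R)$. It also shows that $f>0$ just to the left of $R$. Since $f$ is analytic on $(-R,R)$, the set $\zeta$ is finite. Finally $f^{(K)}(R)\le0$, so the series in (6) converges for $j=K$. □

5.2. *Damping of large hyperedges.* For $0<t<1$, define

$$q_i(t)=\prod_{j=0}^{i-1}\Big(1-\frac{j(1-t)}{t(M-j)}\Big)^+\quad(i\le M),\qquad q_i(t)=0\quad(i>M).$$

This is nondecreasing in $t$, and

$$h_N(n)=\sum_i(i+1)\beta_{i+1}t^iq_i(t)\qquad\text{when }t=n/M.$$

The $j$th factor is at least $1-j/(Mt)$, so

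$$0\le1-q_i(t)\le\min\{1,\ i^2/(Mt)\}.\tag{7}$$

We have $u\min\{1,i^2/N\}\le i\min\{1,i/u\}$. By Lemma 5.1 and dominated convergence,

$$\sum_ii^jb_i\min\{1,i^2/N\}=o(1/u),\qquad0\le j<K.\tag{8}$$

LEMMA 5.2. *Uniformly for $n\le RM$, we have $f_N(n)=f(n/M)+o(1/u)$. For each $\varepsilon>0$, we have $h_N(n)\to\infty$ uniformly for $n\ge(R+\varepsilon)M$.*

PROOF. For $t=n/M\le R$, (7) gives

$$0\le\beta'(t)-h_N(n)\le R^{-1}\sum_ib_i\min\{1,i^2/M\}.$$

Now use (8) and $\log(1-n/N)=\log(1-t)+O(1/N)$. For the second claim, note that $h_N$ is nondecreasing. By Fatou's lemma, $\liminf h_N(\lceil(R+\varepsilon)M\rceil)\ge\beta'(R+\varepsilon)=\infty$. □

5.3. *Proof of Theorem 2.2.* Suppose that $d_N\to d$ along a subsequence. For small $\varepsilon>0$ and each $z\in\zeta$, Lemma 5.2 and the definition of $d_N$ give

$$\min_{|n/N-z|\le\varepsilon}uf_N(n)\to-d(z).$$

Here we have used that $f$ is nonnegative and Lipschitz on $[0,R]$ and vanishes at $z$. For $n/N$ in the rest of $[0,1-\varepsilon]$, the same lemma gives $uf_N(n)\to\infty$ uniformly.

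Almost surely, $\tilde W$ is continuous on $[0,1)$ and $\tilde W(z)\ne d(z)$ for all $z\in\zeta$. Fix such a path, and take $\varepsilon$ so small that $\tilde W-d(z)$ does not vanish on $[z-\varepsilon,z+\varepsilon]$ for any $z\in\zeta$. For large $N$, the function $uf_N(n)+\tilde W(n/N)$ takes a negative value in this neighborhood of $z$ exactly when $\tilde W(z)<d(z)$. It is positive elsewhere on $[0,1-\varepsilon]$. Hence $\tau_N/N\to Z_d$ almost surely, and by (2), $T/N\to Z_d$ in distribution.

We turn to hyperedges. Since $\mu(t)=\beta_0+\int_0^t(1+f(s))\,ds$, Lemma 5.2 gives $\mu_N(n)/N-\mu(n/N)\to0$ uniformly for $n\le RM$. On the event $\{RM<T\le\rho N\}$, we have $T/N-R\to0$ in probability. On the same event, for $j<T$,

$$0\le h_N(j)\le h_N(T)<E_T\le E_{\lfloor\rho N\rfloor},$$

and the last variable is tight. Therefore

$$\big\{\mu_N(T)/N-\mu((T/N)\wedge R)\big\}1_{\{T\le\rho N\}}\to0\quad\text{in probability}.$$

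On $\{T>\rho N\}$ we have $\mu_N(T)/N\ge N^{-1}\sum_{j\le\rho N}h_N(j)\to\infty$. The joint convergence now follows from (3).

Finally, $(\tilde W(z):z\in\zeta)$ is a nondegenerate Gaussian vector, so $\mathbb P(Z_d=1)$ is strictly decreasing in $d$. If $d_N$ has two limit points in $[0,\infty]$, then $|V^*|/N$ has two different limit laws. □

5.4. *Expansion beyond $R$.* For $0\le y\le\min\{1,\kappa\}$, write $q_i=q_i(R(1+y))$ and

$$r_i(y)=\sum_{j>K}\binom ijy^j,\qquad\Psi_N(y)=\sum_ib_iq_ir_i(y),\qquad Q(y)=\sum_{j>K}\frac1j\Big(\frac{Ry}{1-R}\Big)^j.$$

Note that $\Psi_N(y)/y^{K+1}$ is nondecreasing in $y$. We have

$$q_i\le C\exp\{-(\kappa-Cy)i^2/N\}\ \ (i\ge0),\qquad q_i\ge\exp\{-(\kappa+Ci/N)i^2/N\}\ \ (i\le RN/4).\tag{9}$$

The first bound follows from $1-x\le e^{-x}$. The second follows from $q_i\ge q_i(R)$ and $\log(1-x)\ge-x-x^2$ for $0\le x\le\frac12$. We also have

$$r_i(y)\le\min\{1,(iy)^{K+1}\}\,e^{iy},\tag{10}$$

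$$r_i(y)\ge\tfrac12(1+y)^i\ \ (iy\ge C),\qquad r_i(y)\ge C^{-1}(iy)^{K+1}e^{iy/3}\ \ (i>K).\tag{11}$$

For (11), when $iy$ is large use $(1+y)^i\ge e^{iy/2}$ and $\sum_{j\le K}\binom ijy^j\le(1+iy)^K$. Otherwise keep only the first term of $r_i(y)$.

LEMMA 5.3. *Uniformly over integers $n=MR(1+y)$ with $0\le y\le\min\{1,\kappa\}$,*

$$f_N(n)=-(c+G(u))y^K+(1+o(1))\Psi_N(y)-Q(y)+o(1/u).$$

PROOF. We have $f_N(n)=\sum_ib_iq_i(1+y)^i+\log(1-R-Ry)+O(1/N)$. Expanding in powers of $y$ and using (6),

$$f_N(n)=-cy^K-\sum_{j=0}^Ky^j\sum_i\binom ijb_i(1-q_i)+\Psi_N(y)-Q(y)+O(1/N).$$

The terms with $j<K$ are $o(1/u)$ by (7) and (8). It remains to replace $g=\sum_i\binom iKb_i(1-q_i)$ by $G(u)$. Now

$$g-G(u)=\sum_{i\le u}\binom iKb_i(1-q_i)-\sum_{i>u}\binom iKb_iq_i.$$

Let $A=\sum_i\binom i{K+1}b_iq_i$, so that

$$1/C\le A\le\Psi_N(y)/y^{K+1}.\tag{12}$$

For $i>K$ we have $i\binom iK\le C\binom i{K+1}$. For $i\le u$ we have $q_i\ge1/C$ and $1-q_i\le Ci/u$. The term $i=K$ is $O(1/N)$. It follows that $|g-G(u)|\le CA/u$, and so

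$$|g-G(u)|\,y^K\le C\Psi_N(y)/(uy).$$

On the other hand, by (7) and dominated convergence, $|g-G(u)|\le\eta_N$ for some positive sequence $\eta_N\to0$, uniformly in $y$. Use the former bound when $uy\ge\eta_N^{-1/2}$ and the latter otherwise. This gives $|g-G(u)|y^K\le C\eta_N^{1/2}(\Psi_N(y)+1/u)$. □

Set $\psi_N(s)=u\Psi_N(s\delta_N)$. The next lemma reduces the study of $d_N$ to that of this series of nonnegative terms.

LEMMA 5.4. *Fix $s>0$. The following hold along any subsequence.*

(i) *If $\delta_N$ is bounded away from 0, then $d_N\to0$.*

(ii) *If $\delta_N\to0$, then $d_N\ge s^K-2\psi_N(s)-o(1)$.*

(iii) *If $\delta_N\to0$ and $\psi_N(s)\to\infty$, then $d_N\le s^K+o(1)$.*

PROOF. With $y=s'\delta_N$, Lemma 5.3 reads

$$uf_N(n)=-(s')^K+(1+o(1))\psi_N(s')-uQ(y)+o(1).$$

For (ii), take the largest $s'\le s$ which corresponds to an integer $n$. Since $\delta_N\ge1/(Cu)$, we have $s'\to s$. Also $\psi_N(s')\le\psi_N(s)$ and $Q\ge0$.

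For (i) and (iii), Lemma 5.2 shows that, up to an error $o(1)$ in $d_N$, we need only consider $0\le y\le y_N$ for some sequence $y_N\to0$. If $k$ is odd, then $c>0$, so $uQ(y)=O(y)(s')^K$ in this range. If $k$ is even, then $k=K+1$ and $f^{(k)}(R)>0$. By (6), (12) and Fatou's lemma, $Q(y)\le\theta\Psi_N(y)$ in this range for some constant $\theta<1$. In both cases there is a constant $\eta>0$ such that

$$uf_N(n)\ge-(1+o(1))(s')^K+\eta\psi_N(s')-o(1).$$

In case (i), $s'\le y_N/\delta_N\to0$, so the right-hand side is at least $-o(1)$. In case (iii), it is at least $-s^K-o(1)$ for $s'\le s$. For $s'\ge s$ it is at least $-o(1)$, because $\psi_N(s')\ge(s'/s)^K\psi_N(s)$. □

## 6. Evaluation of the deficit.

We prove Theorem 2.3, beginning with part (c), and then construct the examples. Throughout, $s>0$ is fixed and $y=s\delta_N$.

6.1. *Vanishing deficit.* Denote the expression in (4) by $\Theta_N(s)$. We prove the equivalence in (c) along every subsequence. If $\delta_N$ is bounded away from 0, then $d_N\to0$ by Lemma 5.4, and a single term of the sum gives $\Theta_N(s)\to\infty$. By passing to further subsequences, we may therefore assume that $\delta_N\to0$.

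Then $d_N\to0$ if and only if $\psi_N(s)\to\infty$ for every $s$. One direction is Lemma 5.4(iii). For the other, suppose that $\psi_N(s)\le C$ along a subsequence. Then $\psi_N(\theta s)\le C\theta^{K+1}$ for $\theta<1$. Along that subsequence, Lemma 5.4(ii) gives $\liminf d_N\ge\theta^Ks^K-2C\theta^{K+1}$, which is positive for small $\theta$.

It now suffices to show that, for a large constant $A$,

$$\Theta_N(s/A)\le C\psi_N(s),\qquad\psi_N(s)\le\Theta_N(As)+o(1).\tag{13}$$

For $K<i\le Ny/A$, (9) and (11) give

$$q_ir_i(y)\ge C^{-1}(iy)^{K+1}e^{(1/3-2\kappa/A)iy}\ge C^{-1}(e^{iy/A}-1)^{K+1}.$$

The terms with $i\le K$ contribute $O(uy^{K+1})$ to $\Theta_N(s/A)$, which is $O(\psi_N(s))$ by (12). This proves the first inequality.

For the second, (10) and $xe^x\le e^{2x}-1$ give $r_i(y)\le(e^{Aiy}-1)^{K+1}$, which deals with $i\le ANy$. For $i>ANy$, (9) and (10) give $q_ir_i(y)\le C$. Since $Ny\ge u/C$, these terms contribute at most $C\sum_{i>ANy}ib_i=o(1)$. This proves (13).

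If $k$ is even and $f^{(k)}(R)<\infty$, then $c=0$ and $G(u)=o(1/u)$. So $\delta_N\to\infty$ and $d_N\to0$.

If $k\ge2$ and $b_i\asymp i^{-\alpha}$, then $u\delta_N\ge N^\eta$ for some $\eta>0$. Indeed, $\delta_N\ge N^{-1/6}/C$ when $K\ge3$, while for $k=2$ we have $u\delta_N=1/G(u)\asymp u^{\alpha-2}$ and $\alpha>2$. The term $i=\lfloor u\rfloor$ then gives (4). This proves (c).

6.2. *Order one, and even orders at least four.* If $k=1$, then $y\le C/u$. By (9) and (10), with $v=i/u$,

$$\psi_N(s)\le C\sum_iib_i\,v\,e^{Cv-\kappa v^2/2}.$$

This tends to 0 by dominated convergence. Since $s$ is arbitrary, Lemma 5.4(ii) gives $d_N\to\infty$.

Let $k\ge4$ be even. By (c), we may assume that $f^{(k)}(R)=\infty$. Then $\sum_ii^kb_i=\infty$, so $b_i\ge i^{-k-2}$ for infinitely many $i$. Take $N=i^2$ for these $i$. Since $\delta_N\ge N^{-1/6}/C$, the $i$th term alone gives (4) along this subsequence. Hence $d_*=0$.

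6.3. *Odd orders at least three.* Here $K=k$, $\delta_N\to0$ and $uy^k\to s^k/c$. Write $\ell_i=i^{-\gamma}\log(1/b_i)$ and $\ell=\liminf\ell_i$. Then $\liminf D_\lambda=\Gamma(\ell)$ for every $\lambda>1$. Define $a$ by $\Gamma(a)=s^k$, and put

$$x_N=\frac{Ny}{2k\kappa},\qquad w=\frac i{x_N},\qquad\chi(w)=\frac{w^{1/(2k-1)}(2k-w)}{2k-1}.$$

The function $\chi$ has maximum 1, attained only at $w=1$. Also $x_N\to\infty$ and $x_{N+1}/x_N\to1$. Substitution gives

$$iy-\kappa i^2/N=(1+o(1))\,a\chi(w)\,i^\gamma,$$

where the factor $1+o(1)$ does not depend on $i$. This has two consequences, each valid along any subsequence.

(I) *If there are indices $i\sim x_N$ with $\limsup\ell_i<a$, then $\psi_N(s)\to\infty$.* Indeed, (9) and (11) give $b_iq_ir_i(y)\ge\exp\{(a-\ell_i-o(1))i^\gamma\}$.

(II) *If $\ell_i\ge a\chi(w)^++\eta$ for all $i\ge i_0$, with $\eta>0$ and $i_0$ independent of $N$, then $\psi_N(s)\to0$.* Indeed, (9) gives $q_ie^{iy}\le C\exp\{(a\chi(w)^++o(1))i^\gamma\}$ uniformly in $i$, as one sees by treating $w\le4k$ and $w>4k$ separately. So, by (10),

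$$\psi_N(s)\le Cuy^{k+1}\Big(1+\sum_ii^{k+1}e^{-\eta i^\gamma/2}\Big)=O(y).$$

If $a<\ell$, then (II) and Lemma 5.4 give $d_*\ge\Gamma(a)$. If $a>\ell$, choose $i_r\to\infty$ with $\ell_{i_r}\to\ell$, and $N_r$ with $x_{N_r}\sim i_r$. Then (I) and Lemma 5.4 give $d_*\le\Gamma(a)$. Hence $d_*=\Gamma(\ell)$, which is (a).

For (b), let $0<\ell<\infty$. Suppose that $D_\lambda\to d_*$ for every $\lambda>1$. Letting $\lambda\downarrow1$ slowly, we find indices $i\sim x_N$, along the full sequence of $N$, with $\ell_i\to\ell$. By (I), $\limsup d_N\le\Gamma(a)$ for every $a>\ell$. So $d_N\to d_*$.

Suppose instead that $D_\lambda\not\to d_*$ for some $\lambda$. Then there are $\ell'>\ell$ and $t_r\to\infty$ such that $\ell_i\ge\ell'$ for $t_r<i\le\lambda t_r$. Choose $\theta\in(0,1)$ with $\chi\le\theta$ outside $[\lambda^{-1/3},\lambda^{1/3}]$. Choose $s$ so that $\ell<a<\min\{\ell',\ell/\theta\}$, and $N_r$ with $x_{N_r}\sim\sqrt\lambda\,t_r$. Then (II) applies along $N_r$, and $\limsup d_N\ge\Gamma(a)>d_*$.

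6.4. *Order two.* Now $K=1$, $c=0$ and $G(x)=\sum_{i>x}ib_i$. Introduce

$$J(x)=\frac1{4\kappa G(x)^2},\qquad H(x)=\sum_{i\ge1}ib_i\min\{i/x,\ x/i\},$$

so that $G(x)-G(\lambda x)=\exp\{-D_\lambda(x)^2J(x)\}$ for large $x$. Put

$$\sigma=uy=\frac s{G(u)},\qquad\Omega=\frac{\sigma^2}{4\kappa}=s^2J(u),\qquad x_N=\frac{u\sigma}{2\kappa},\qquad v=\frac iu,\qquad w=\frac i{x_N}.$$

Then $\sigma\to\infty$ and $iy-\kappa i^2/N=\Omega(2w-w^2)$. Moreover,

$$\psi_N(s)=\sum_{i\ge1}ib_i\phi_i,\qquad\text{where }\phi_i=q_ir_i(y)/v.$$

Along any subsequence with $\delta_N\to0$, the following bounds hold uniformly in $i$:

$$\phi_i\le\min\{v,1/v\}\exp\{\Omega((2w-w^2)^++o(1))\},\tag{14}$$

$$\phi_i\ge\sigma^2\ \ (u<i\le\tfrac32x_N),\qquad\phi_i\ge\exp\{\Omega(2w-w^2-o(1))\}\ \ (1\le w\le\tfrac32).\tag{15}$$

To see (14), note that (9) and (10) give $\phi_i\le C\sigma^2v\exp\{\sigma v-(\kappa-o(1))v^2\}$. Then use $v\le\min\{v,1/v\}e^{2v}$ and $C\sigma^2=e^{o(\Omega)}$. For (15), note that (9) and (11) give $\phi_i\ge(2v)^{-1}\exp\{\sigma v(1-w/2-o(1))\}$ when $v>1$ and $w\le\frac32$.

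LEMMA 6.1. *Suppose that $0<d<\liminf D_\lambda$ for some $\lambda>1$. Then $H(x)\le Ce^{-d^2J(x)}$ for all $x>0$. Moreover, $\delta_N\to0$ and $x_{N+1}/x_N\to1$.*

PROOF. We have $G(x)-G(\lambda x)\le Ce^{-d^2J(x)}$ for all $x>0$. The right-hand side is $o(G(x)^3)$ as $x\to\infty$, so $J(\lambda x)-J(x)\to0$. Hence $J(x)=o(\log x)$ and $G(\lambda x)\sim G(x)$, which give the last two claims.

Since $J$ is monotone, it also follows that, for each $\varepsilon>0$,

$$|J(\lambda^rx)-J(x)|\le C_\varepsilon+\varepsilon|r|,\qquad x>0,\ r\in\mathbb Z.$$

Split the sum defining $H(x)$ into the blocks $(\lambda^rx,\lambda^{r+1}x]$. Taking $\varepsilon<d^{-2}\log\lambda$, we get

$$H(x)\le C\sum_{r\in\mathbb Z}\lambda^{-|r|}e^{-d^2J(\lambda^rx)}\le Ce^{-d^2J(x)}.\qquad\square$$

LEMMA 6.2. *Suppose that $\liminf d_N>s$ along a subsequence, and let $1<\lambda\le6/5$. Along that subsequence, $G(\frac32x_N)\sim G(u)$ and*

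$$\inf_{x_N\le x\le\lambda x_N}D_\lambda(x)^2\ge s^2\{1-(\lambda^2-1)^2\}-o(1).$$

PROOF. By Lemma 5.4, $\delta_N\to0$ and $\psi_N(s)$ is bounded. The first bound in (15) gives

$$G(u)-G(\tfrac32x_N)\le C/\sigma^2=O(G(u)^2).$$

In particular, $s^2J(x)\sim\Omega$ uniformly for $x_N\le x\le\lambda x_N$. For such $x$, the indices $i\in(x,\lambda x]$ have $1\le w\le\lambda^2$. The second bound in (15) therefore gives

$$G(x)-G(\lambda x)\le\exp\{-\Omega(1-(\lambda^2-1)^2-o(1))\}.\qquad\square$$

We now prove (a). For any $\lambda'>1$, we have $G(x)-G(\lambda'x)\le\lambda'H(x)$. By Lemma 6.1, the number $D_*=\liminf D_\lambda$ therefore does not depend on $\lambda$. If $s<d<D_*$, then (14) and Lemma 6.1 give

$$\psi_N(s)\le C\exp\{(s^2-d^2+o(1))J(u)\}\to0.$$

So $d_*\ge D_*$ by Lemma 5.4.

Conversely, let $s<d_*$. Lemma 6.2 then applies to the full sequence. It gives $G(\sqrt{N+1})\sim G(\sqrt N)$, so $x_{N+1}/x_N\to1$, and the intervals $[x_N,\lambda x_N]$ cover a half-line. Hence $D_*^2\ge s^2\{1-(\lambda^2-1)^2\}$. Letting $\lambda\downarrow1$ and $s\uparrow d_*$ gives $D_*\ge d_*$.

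For (b), let $0<d_*<\infty$. If $\limsup d_N>s>d_*$, then Lemma 6.2 shows that $\limsup D_\lambda>d_*$ for $\lambda$ close to 1.

Conversely, suppose that $D_\lambda(t_r)\ge d'>d_*$ for some $\lambda>1$ and some $t_r\to\infty$. Choose $\theta\in(0,1)$ with $2w-w^2\le\theta^2$ outside $[\lambda^{-1/3},\lambda^{1/3}]$. Choose $s$ and $d$ with

$$\theta s<d<d_*<s<d'.$$

By Lemma 6.1, there are $N_r$ with $x_{N_r}\sim\sqrt\lambda\,t_r$. Along $N_r$ we eventually have $t_r>u$, and so $J(t_r)\ge J(u)$. Apply (14) separately to the indices inside and outside $(t_r,\lambda t_r]$, and use Lemma 6.1 for the latter. This gives

$$\psi_N(s)\le\exp\{(s^2-d'^2+o(1))J(u)\}+C\exp\{(\theta^2s^2-d^2+o(1))J(u)\}\to0.$$

Hence $\limsup d_N\ge s>d_*$. This completes the proof of Theorem 2.3. □

6.5. *Construction of examples.* The last result shows that the order of the zero and the tail of the coefficients can be prescribed freely, subject to Lemma 5.1.

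PROPOSITION 6.1. *Let $0<R<1$ and $k\ge1$, and let $\theta>0$ be sufficiently small in terms of $R$ and $k$. Let $\tilde b_i\ge0$ satisfy $\limsup\tilde b_i^{1/i}=1$ and $\sum_ii^K\tilde b_i<\infty$. Then there is a series $\beta$ with nonnegative coefficients, $\beta_1>0$ and radius of convergence $R$, for which $\zeta=\{R\}$, the order of the zero is $k$, and $b_i=\tilde b_i$ for all large $i$. If $k$ is odd, then $c=\theta R^k$.*

PROOF. Take $\theta$ so small that $\theta(R-t)^k+\sum_{i=1}^kt^i/i$ has positive coefficients in degrees $0,\dots,k$. For $I>k$, let

$$F_I(t)=\sum_{i>I}(\tilde b_iR^{-i}-1/i)\,t^i,\qquad0\le t\le R,$$

and let $P_I$ be its Taylor polynomial of degree $K$ at $R$. Define $\beta$ by $\beta_0=0$ and

$$\beta'(t)=\theta(R-t)^k+\sum_{i=1}^I\frac{t^i}i-P_I(t)+\sum_{i>I}\tilde b_i(t/R)^i.$$

As $I\to\infty$, we have $F_I\to0$ in $C^K[0,R]$, so $P_I\to0$. For large $I$, the coefficients of $\beta$ are therefore nonnegative and $\beta_1>0$. On $[0,R]$,

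$$f(t)=\theta(R-t)^k+F_I(t)-P_I(t).$$

If $k$ is odd, then $k=K$, and Taylor's theorem gives $|F_I-P_I|\le o(1)(R-t)^k$ as $I\to\infty$. Also $f^{(k)}(R)=-\theta k!$, so $c=\theta R^k$. If $k$ is even, then $k=K+1$ and $F_I^{(k)}\ge-\sum_{i>I}i^{k-1}R^{i-k}=-o(1)$. So $F_I-P_I\ge-o(1)(R-t)^k$, and $f^{(k)}(R)>0$ for large $I$.

In either case, for large $I$, we have $f(t)\ge\frac12\theta(R-t)^k$ on $[0,R]$, and $f$ has a zero of order exactly $k$ at $R$. □
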